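\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the non-stationary Ergodic Theorem]{A short proof of the non-stationary Ergodic Theorem for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise Ergodic Theorem and the Large Deviations estimate of Gorodetski and Kleptsyn for non-stationary random dynamical systems. The exponential moments of the Birkhoff sums satisfy a linear recursive inequality with a delay, and both statements follow from it.
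\end{abstract}

\maketitle

\section{Introduction}

For an ergodic measure-preserving map, the Birkhoff Ergodic Theorem identifies the time average of an observable along a typical orbit with its space average. The same is true for compositions of independent, identically distributed random maps $f_1,f_2,\dots$ of a compact metric space~$X$. If $\nu$ is an ergodic stationary measure and $\varphi$ is continuous, then for $\nu$-almost every $x$, with probability one,
\[
\frac1n\sum_{k=1}^n\varphi(f_k\circ\dots\circ f_1(x))\to\int_X\varphi\,d\nu .
\]

Once the law of $f_n$ is allowed to depend on $n$, the time averages may have no limit. Gorodetski and Kleptsyn~\cite{GK} showed that they nevertheless follow a deterministic sequence, with exponentially small probability of a deviation, provided that the system forgets its initial distribution uniformly in time. Their proof splits the time into arithmetic progressions and enlarges the probability space. Along each progression it uses optimal transport to couple the observations to independent variables, and a Bernoulli sequence to control the failures of the coupling. It then applies the classical Large Deviations estimates to both auxiliary sequences.

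The purpose of this note is to prove the same theorem directly. Let $S_n$ be the centered Birkhoff sum, and let $m$ be the time that the system needs to forget its past. For small $t>0$, the weight $W_n=e^{tS_n}$ hardly changes in $m$ steps. So its increment at time $n$ is essentially $tW_{n-m}$ times an observation whose conditional mean, seen from time $n-m$, is almost zero. This gives
\[
\E W_n\le \E W_{n-1}+2\eta t\,\E W_{n-m}
\]
with $\eta$ as small as we wish. An induction and Markov's inequality finish the argument. The sum is never split, and no coupling construction, martingale or concentration theorem is needed. The complete proof is in Section~\ref{s.proof}.

\section{Preliminaries}

Let $(X,d)$ be a compact metric space, and let $\mu_n$, $n\in\N=\{1,2,\dots\}$, be Borel probability measures on $C(X,X)$. The maps $f_n$ are independent, and $f_n$ has law $\mu_n$. We write $\Prob=\prod_n\mu_n$ and $\mF_n=\sigma(f_1,\dots,f_n)$. The random orbit of a point $x\in X$ is
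\[
x_0=x,\qquad x_n=f_n(x_{n-1}).
\]

The set $\mM$ of Borel probability measures on $X$ carries the Wasserstein distance
\[
\dist_{\mM}(\nu,\nu')=\inf_\gamma\iint_{X\times X}d(y,z)\,d\gamma(y,z),
\]
where $\gamma$ runs over the probability measures with marginals $\nu$ and $\nu'$. For $\nu\in\mM$ put $\mu_n*\nu=\int f_*\nu\,d\mu_n(f)$, and for $k<n$ put
\[
T_{k,n}\nu=\mu_n*\dots*\mu_{k+1}*\nu .
\]
The maps $f_{k+1},\dots,f_n$ are independent of $\mF_k$, and $x_k$ is $\mF_k$-measurable. Hence the conditional law of $x_n$ given $\mF_k$ is $T_{k,n}\delta_{x_k}$.

\section{Statement of the main result}

The hypothesis is that of~\cite{GK}.

\medskip
\noindent{\bf Standing Assumption:} {\it For each $\rho>0$ one can find $m\in\N$ with}
\[
\dist_{\mM}(T_{k,k+m}\nu,\,T_{k,k+m}\nu')<\rho\qquad\text{\it for all } k\in\N \text{ \it and } \nu,\nu'\in\mM .
\]

\begin{theorem}[{Gorodetski and Kleptsyn~\cite[Theorem~3.1]{GK}}]\label{t.main}
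Let the Standing Assumption hold. Take any $\nu_0\in\mM$ and $\varphi\in C(X,\R)$, and set
\[
\nu_n=\mu_n*\nu_{n-1},\qquad
\xi_n=\varphi(x_n)-\int_X\varphi\,d\nu_n,\qquad
S_n=\xi_1+\dots+\xi_n .
\]
Then $S_n/n\to0$ almost surely, for every initial point $x\in X$. Furthermore, to each $\eps>0$ there correspond constants $C,\delta>0$ such that
\begin{equation}\label{eq:LD}
\Prob(|S_n|>\eps n)<Ce^{-\delta n}\qquad\text{for all } x\in X \text{ and } n\in\N .
\end{equation}
\end{theorem}

\begin{remark}\label{r.explicit}
The proof gives explicit constants. Let $0\le\varphi\le1$ and $0<\eps\le1$, and let $m$ satisfy condition~\eqref{eq:forget} below with $\eta=\eps/3$. Then, for all $x$, $\nu_0$ and $n$,
\begin{equation}\label{eq:explicit}
\Prob(|S_n|>\eps n)<3\exp\Bigl(-\frac{\eps^2n}{12\,m}\Bigr).
\end{equation}
The exponent is optimal up to the numerical factor; see Example~\ref{ex:sharp}.
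\end{remark}

\begin{remark}
Apart from~\cite{GK}, the closest work is that of Cai, Duarte and Klein~\cite[Theorem~1.1]{CDK}. They obtain a bound of the form~\eqref{eq:explicit} for time-homogeneous Markov chains, also by elementary means. The standard routes to such bounds begin by reorganizing the sum. One can split it into $m$ arithmetic progressions, estimate each one by exponential moments or by the Azuma--Hoeffding inequality, and recombine them by H\"older's inequality or a union bound. One can cut it into long consecutive blocks. Or one can write it as a martingale plus an error by means of the Poisson equation, as Glynn and Ormoneit do~\cite{GO}. The recursion used here makes this stage unnecessary, along with the remainder terms that it produces.
\end{remark}

\begin{remark}
The ingredients of our argument are not new. Bounding tails by exponential moments goes back to Bernstein. Following a convex function of weakly dependent partial sums one increment at a time is a familiar method; see Rio~\cite[Chapter~2]{R}. Replacing a slowly varying factor by its value one mixing time earlier, and then conditioning, is a standard device in stochastic approximation; see Bertsekas and Tsitsiklis~\cite[Section~4.4.1]{BT} and Srikant and Ying~\cite{SY}. Our contribution is the observation that this device, applied to $e^{tS_n}$, proves all of Theorem~\ref{t.main}.
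\end{remark}

\section{Examples of applicability}

Nothing in this section is used in the proof.

\subsection{Random contractions}
Suppose that almost surely every $f_n$ is $\lambda$-Lipschitz, for a fixed $\lambda<1$. A composition of $m$ such maps sends $X$ to a set of diameter at most $\lambda^m\diam X$. Thus the Standing Assumption holds, as noted in \cite[Proposition~4.1]{GK}. If $\varphi:X\to[0,1]$ is $L$-Lipschitz, then~\eqref{eq:explicit} is valid for any $m$ with $L\lambda^m\diam X\le\eps/3$.

\subsection{Random matrices and random translations}
The Standing Assumption is also known, under compactness and non-degeneracy conditions on the laws, for the projective action of random $SL(2,\R)$ matrices \cite[Proposition~4.2]{GK}. Monakov~\cite{M} verified it, under conditions of the same kind, for random walks on compact abelian groups.

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

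It is enough to prove~\eqref{eq:LD}: the Borel--Cantelli Lemma, applied with $\eps=1,\frac12,\frac13,\dots$, then gives $S_n/n\to0$ almost surely. Replacing $\varphi$ by $a\varphi+b$ multiplies $S_n$ by $a$, so we may assume that $0\le\varphi\le1$. Then $|\xi_n|\le1$.

\begin{lemma}\label{l.forget}
For every $\eta>0$ there is $m\in\N$ such that
\begin{equation}\label{eq:forget}
\Bigl|\int_X\varphi\,d(T_{k,k+m}\nu)-\int_X\varphi\,d(T_{k,k+m}\nu')\Bigr|\le\eta
\qquad\text{for all } k\in\N,\ \nu,\nu'\in\mM .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r>0$ so that $|\varphi(y)-\varphi(z)|\le\eta/2$ whenever $d(y,z)\le r$. As $0\le\varphi\le1$, we have $|\varphi(y)-\varphi(z)|\le\eta/2+d(y,z)/r$ for all $y,z$. Integrating this against $\gamma$ in the definition of $\dist_{\mM}$, we see that the integrals of $\varphi$ against two measures at distance less than $\eta r/2$ differ by at most $\eta$. Now use the Standing Assumption with $\rho=\eta r/2$.
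\end{proof}

Fix $\eps>0$, put $\eta=\eps/3$, and take $m$ from Lemma~\ref{l.forget}. For $n>m$, the conditional law of $x_n$ given $\mF_{n-m}$ is $T_{n-m,n}\delta_{x_{n-m}}$, while $\nu_n=T_{n-m,n}\nu_{n-m}$. So~\eqref{eq:forget} gives
\begin{equation}\label{eq:cond}
|\E(\xi_n\mid\mF_{n-m})|\le\eta\qquad\text{for all } n>m .
\end{equation}

\begin{lemma}\label{l.moment}
Let $\xi_n$ be any $\mF_n$-measurable random variables that satisfy $|\xi_n|\le1$ and~\eqref{eq:cond}, and let $S_n=\xi_1+\dots+\xi_n$. Define $t>0$ by $e^{tm}=1+\eta$. Then
\[
\E\,e^{tS_n}\le(1+\eta)\,e^{2\eta tn}\qquad\text{for all } n\in\N .
\]
\end{lemma}

The theorem follows at once. By Markov's inequality,
\[
\Prob(S_n>3\eta n)\le e^{-3\eta tn}\,\E\,e^{tS_n}\le(1+\eta)\,e^{-\eta tn}.
\]
The lemma applies equally to the variables $-\xi_n$, and hence
\begin{equation}\label{eq:final}
\Prob(|S_n|>\eps n)\le2(1+\eta)\,e^{-\eta tn}.
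\end{equation}
This gives~\eqref{eq:LD} with $C=3(1+\eta)$ and $\delta=\eta t$, and neither constant depends on $x$ or $\nu_0$.

\begin{proof}[Proof of Lemma~\ref{l.moment}]
Put $W_n=e^{tS_n}$ and use induction on $n$. If $n\le m$, then $W_n\le e^{tm}=1+\eta$, as required.

Let $n>m$. Since $|S_n-S_{n-m}|\le m$, the ratio $W_n/W_{n-m}$ lies between $(1+\eta)^{-1}$ and $1+\eta$, so that
\[
|W_n-W_{n-m}|\le\eta\,W_{n-m}.
\]
Using first $1-e^{-u}\le u$, and then this estimate together with $|\xi_n|\le1$, we get
\[
W_n-W_{n-1}=(1-e^{-t\xi_n})\,W_n\le t\,\xi_nW_n\le t\,(\xi_n+\eta)\,W_{n-m}.
\]
The variable $W_{n-m}$ is positive and $\mF_{n-m}$-measurable, so~\eqref{eq:cond} yields
\[
\E W_n\le\E W_{n-1}+2\eta t\,\E W_{n-m}.
\]
By the induction hypothesis, both expectations on the right are at most $(1+\eta)e^{2\eta t(n-1)}$. As $1+2\eta t\le e^{2\eta t}$, it follows that $\E W_n\le(1+\eta)e^{2\eta tn}$.
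\end{proof}

Theorem~\ref{t.main} is proved. To obtain~\eqref{eq:explicit} from~\eqref{eq:final}, note that $\eps\le1$ means $\eta\le\frac13$. Then $2(1+\eta)<3$ and
\[
\eta t=\frac{\eta\log(1+\eta)}{m}\ge\frac{\eta^2}{(1+\eta)\,m}\ge\frac{\eps^2}{12\,m}.
\]

\section{Concluding remarks}

\subsection{Phase spaces and observables that vary with time}
The argument also covers the extension stated in \cite[Theorem~6.1]{GK}. There $f_n$ maps $X_{n-1}$ to $X_n$, the compact spaces $X_n$ have diameters at most $D$, and the observables $\varphi_n\in C(X_n,\R)$ share a non-decreasing modulus of continuity $\omega:[0,D]\to[0,\infty)$. Subtracting $\min\varphi_n$ from $\varphi_n$ and dividing by $1+\omega(D)$, we may assume that $0\le\varphi_n\le1$. In the proof of Lemma~\ref{l.forget}, a single $r$ then serves all the $\varphi_n$. Hence $\xi_n=\varphi_n(x_n)-\int\varphi_n\,d\nu_n$ satisfies~\eqref{eq:cond}, and the rest of the proof is unchanged.

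\subsection{Example: the exponent cannot be improved}
The following periodic variant of \cite[Example~6.2]{GK} shows that $\eps^2/m$ is the correct order of the rate in~\eqref{eq:explicit}.

\begin{example}\label{ex:sharp}
Let $X=\{0,1\}$ and $\varphi(x)=x$, and fix $m\in\N$. If $n\equiv1\pmod m$, let $f_n$ be one of the two constant maps, with equal probabilities. Otherwise let $f_n$ be the identity. Any $m$ consecutive steps turn every measure into the uniform one, so~\eqref{eq:forget} holds for every $\eta>0$. Moreover,
\[
S_{qm}=m\sum_{j=1}^q\Bigl(\zeta_j-\frac12\Bigr),
\]
where the $\zeta_j$ are independent and uniform on $\{0,1\}$. For $0<\eps<\frac12$, Cram\'er's theorem for coin tossing states that $\frac1q\log\Prob(|S_{qm}|>\eps qm)\to-I(\eps)$ as $q\to\infty$, where
\[
I(\eps)=\bigl(\tfrac12+\eps\bigr)\log(1+2\eps)+\bigl(\tfrac12-\eps\bigr)\log(1-2\eps)\le4\eps^2 .
\]
Therefore~\eqref{eq:LD} fails for this system whenever $\delta>4\eps^2/m$.
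\end{example}

\begin{thebibliography}{CDK}

\bibitem[BT]{BT} D.\,P.~Bertsekas, J.\,N.~Tsitsiklis, \emph{Neuro-Dynamic Programming}, Athena Scientific, 1996.

\bibitem[CDK]{CDK} A.~Cai, P.~Duarte, S.~Klein, \emph{Statistical properties for mixing Markov chains with applications to dynamical systems}, arXiv:2210.16908.

\bibitem[GO]{GO} P.\,W.~Glynn, D.~Ormoneit, \emph{Hoeffding's inequality for uniformly ergodic Markov chains}, Statist. Probab. Lett. \textbf{56} (2002), 143--146.

\bibitem[GK]{GK} A.~Gorodetski, V.~Kleptsyn, \emph{Non-stationary version of ergodic theorem for random dynamical systems}, Mosc. Math. J. \textbf{23} (2023), no.~4, 515--532. Statement numbers refer to arXiv:2305.05028.

\bibitem[M]{M} G.~Monakov, \emph{Ergodic Theorem for nonstationary random walks on compact abelian groups}, arXiv:2307.05798.

\bibitem[R]{R} E.~Rio, \emph{Asymptotic Theory of Weakly Dependent Random Processes}, Springer, 2017.

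\bibitem[SY]{SY} R.~Srikant, L.~Ying, \emph{Finite-time error bounds for linear stochastic approximation and TD learning}, arXiv:1902.00923.

\end{thebibliography}

\end{document}
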